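\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{statement}{Statement}

\begin{document}
\begin{center}
{\bf \Large Global Qualitative Analysis of Cosmological Models Based on Classical and Phantom Scalar Fields with Self-Action. The Complete Series of Separatrix Bifurcations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the separatrix connections between saddle points in space-flat Friedmann models with a classical or a phantom scalar field, for all values of the quartic self-action constant $\alpha$ and of the cosmological constant $\Lambda$. Connections occur on infinite series of disjoint analytic curves in the parameter plane, with exactly one curve for each number $n$ of oscillations. For the phantom field $|\alpha_n|=\frac29\Lambda\,(n+\nu+o(1))^4$, where $\nu$ does not depend on $n$. These curves are the entire bifurcation set for $\Lambda>0$, $\alpha<0$. They govern how often the field changes sign and which vacuum it can reach. For a classical field in a general potential well, the critical vacuum energies obey a law of Rydberg type whose leading coefficient does not depend on the self-action. All results are proved analytically.

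{\bf Keywords:} cosmological models, classical and phantom scalar fields, qualitative analysis, separatrix connections, global bifurcations, asymptotic behavior.
\end{abstract}

\begin{flushleft}
{\bf Introduction}
\end{flushleft}

The qualitative theory of dynamical systems has been applied to scalar field cosmology since 1985 \cite{BGKZ}. For a massive classical field, the late-time oscillations and the global phase portrait were later treated rigorously in \cite{Rendall,AU}. Recollapse caused by a negative potential was studied in \cite{FFKL,GMT}. For a phantom field, Faraoni \cite{Faraoni} used the monotonicity of the Hubble parameter to exclude limit cycles and to study the approach to de Sitter states.

In 2017 Ignat'ev and Agathonov \cite{IA} compared classical and phantom fields with quartic self-action. They found the types of the singular points, including two symmetric attractors of the phantom model, and followed the trajectories numerically. Since 2020 their restriction to a non-negative Hubble parameter has been removed, and the motion has been studied on the whole Einstein--Higgs surface \cite{II,IK}. Numerical work showed transitions between expansion and contraction and the splitting of phase flows at the saddles \cite{II,IS}. In 2026 Cotsakis \cite{Cotsakis} gave a bifurcation description of models with exponential and quadratic potentials.

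The types of the singular points and the absence of cycles do not determine a phase portrait. One must also know where the separatrices go, and this changes when a separatrix joins two saddles. Related solutions are known in other settings. Under the domain wall--cosmology correspondence \cite{ST}, a monotone connection is analogous to a thick brane, which requires a fine tuning of the potential \cite{BM}. Oscillating instantons between degenerate vacua have been found numerically \cite{LLLO}. To our knowledge, the existence, uniqueness and location of the connections in the models of \cite{IA} have not been established.

In this article we solve that problem. The main results are Statements \ref{st:ph} and \ref{st:as} for the phantom field and Statements \ref{st:well} and \ref{st:cl} for the classical field.

\section{Basic Relations of the Model}

\subsection{Equations of the Space-Flat Friedmann Model}

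Following \cite{IA}, we take
\[
L=\frac{\epsilon_1}{8\pi}\Bigl(g^{ik}\Phi_{,i}\Phi_{,k}-\epsilon_2m^2\Phi^2+\frac\alpha2\Phi^4\Bigr),\qquad ds^2=dt^2-a^2(t)\,d\mathbf{x}^2 .
\]
We treat the three models studied there: the phantom field, $(\epsilon_1,\epsilon_2)=(-1,-1)$, the classical field, $(1,1)$, and the classical Higgs field, $(1,-1)$. From now on $\Lambda$ and $\alpha$ stand for $\Lambda/m^2$ and $\alpha/m^2$. A prime denotes the derivative with respect to $\tau=mt$. Put $h=a'/a$ and
\[
U(\Phi)=\Lambda+\epsilon_1\Bigl(\epsilon_2\Phi^2-\frac\alpha2\Phi^4\Bigr).
\]
The Einstein and field equations are equivalent to the system
\begin{equation}\label{sys}
\Phi'=Z,\qquad Z'=-3hZ-\frac{\epsilon_1}{2}U_\Phi,\qquad h'=-\epsilon_1Z^2
\end{equation}
on the invariant surface
\begin{equation}\label{Sigma}
\Sigma:\quad 3h^2-\epsilon_1Z^2=U(\Phi).
\end{equation}
The plane system of \cite{IA} is the part $h\ge0$ of $\Sigma$.

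\subsection{Singular Points and Monotonicity of the Hubble Parameter}\label{sec:mon}

The singular points are given by $Z=0$, $U_\Phi=0$, $3h^2=U$. For $h\neq0$ their characteristic equation on $\Sigma$ is
\begin{equation}\label{char}
\lambda^2+3h\lambda+\frac{\epsilon_1}{2}U_{\Phi\Phi}=0 .
\end{equation}
Saddles can therefore occur only at $\Phi=0$ when $\epsilon_2=-1$, and at $\Phi=\pm\alpha^{-1/2}$ when $\epsilon_2=1$, $\alpha>0$. In each model they lie on two levels $h=\pm h_0$, $h_0>0$.

Put
\[
s=-\epsilon_1h,\qquad\text{so that}\qquad s'=Z^2 .
\]
On a nonconstant solution the zeros of $Z$ are isolated, so $s$ increases strictly. By LaSalle's invariance principle, every bounded half-trajectory tends to a singular point. These facts are standard (cf.\ \cite{Faraoni}).

A \emph{connection} is a nonconstant trajectory that tends to a saddle in both time directions. It must run from $s=-h_0$ to $s=h_0$.

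\section{Qualitative Analysis}

\subsection{Reducing the Models to a Common Form}\label{sec:form}

If $\epsilon_2=1$ and $\alpha\le0$, there are no saddles. If $\epsilon_2=-1$ and $\alpha\ge0$, then $Z'=\Phi+\alpha\Phi^3$ at $Z=0$. In that case $|\Phi|$ has no positive maximum, and there are no connections. Two situations remain.

\smallskip\noindent{\bf Phantom field.} Here $\gamma\equiv-\alpha>0$ and $\Lambda=3h_0^2>0$. Equation \eqref{Sigma} reads
\begin{equation}\label{E}
Z^2-\Phi^2+\frac\gamma2\Phi^4=E,\qquad E\equiv\Lambda-3h^2 .
\end{equation}

\smallskip\noindent{\bf Classical field.} Here we allow a general potential $U=W(\Phi)-\delta$ in \eqref{sys}, \eqref{Sigma}. We assume that $W$ is analytic and has a well $\Phi_l<\Phi_c<\Phi_r$ with
\begin{gather*}
W(\Phi_c)=0,\qquad W_{\Phi\Phi}(\Phi_c)=2\omega^2\quad(\omega>0),\qquad W(\Phi_l)=W(\Phi_r)=D,\\
W_\Phi(\Phi_l)=0,\qquad W_{\Phi\Phi}(\Phi_l)<0,\\
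(\Phi-\Phi_c)W_\Phi>0\quad\text{for }\Phi_l<\Phi<\Phi_r,\ \Phi\ne\Phi_c .
\end{gather*}
We consider wells of two types. In \emph{type I}, $W$ is even about $\Phi_c$. In \emph{type II}, $W_\Phi(\Phi_r)>0$. The vacuum energy is $-\delta$, and
\begin{equation}\label{Ecl}
Z^2+W(\Phi)=3h^2+\delta,\qquad 3h_0^2=D-\delta .
\end{equation}
A connection inside the well crosses $h=0$ at a nonsingular point, so it requires $0<\delta<D$. We assume this from now on. The two classical models of \cite{IA} are particular cases (Section \ref{sec:quartic}).

\smallskip
Let the \emph{band} $B$ be the part of $\Sigma$ where $|h|<h_0$ and, for the classical field, $\Phi_l<\Phi<\Phi_r$. Its closure is compact, and the only singular points in the closure are saddles. We introduce a phase $\vartheta$ and a period $P$:
\[
\begin{array}{llll}
\text{phantom:} & \Phi=\rho\sin\vartheta, & Z=\rho\cos\vartheta, & P=\pi;\\
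\text{type I:} & \Phi-\Phi_c=-\rho\cos\vartheta, & Z=\rho\sin\vartheta, & P=\pi;\\
\text{type II:} & \Phi-\Phi_c=-\rho\cos\vartheta, & Z=\rho\sin\vartheta, & P=2\pi.
\end{array}
\]
For $|h|<h_0$ and any $\vartheta$, each of the equations \eqref{E}, \eqref{Ecl} has exactly one admissible root $\rho>0$, and this root is simple. Thus $B$ is a cylinder with coordinates $(s,\vartheta)$. We let $\vartheta$ range over $\mathbb R$. The system in $B$ has the symmetries
\begin{equation}\label{sym}
(\tau,s,\vartheta)\to(\tau,s,\vartheta+P),\qquad (\tau,s,\vartheta)\to(-\tau,-s,-\vartheta).
\end{equation}

For the phantom and the classical field, respectively,
\begin{align*}
\rho^2\vartheta'&=Z^2+3h\Phi Z+\Phi^2(\gamma\Phi^2-1),\\
\rho^2\vartheta'&=Z^2+3h(\Phi-\Phi_c)Z+\tfrac12(\Phi-\Phi_c)W_\Phi .
\end{align*}
In the first case $\gamma\Phi^2>2$ at $Z=0$, by \eqref{E}. Hence in both cases
\begin{equation}\label{up}
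\vartheta'>0\quad\text{at all points of $B$ with }\vartheta\in\tfrac\pi2\mathbb Z .
\end{equation}
Each multiple of $\pi/2$ is therefore crossed at most once, and upwards.

We call the points of $B$ with $\vartheta\in P\mathbb Z$ \emph{marks}. For the phantom field they are the zeros of $\Phi$. For the classical field they are the reflections from a barrier. These are all turning points in type I, and the turning points with $\Phi<\Phi_c$ in type II.

\subsection{Phase of the Separatrix and the Number of Oscillations}

By Section \ref{sec:mon}, a trajectory that meets $B$ passes through all values $s\in(-h_0,h_0)$. At each end it either tends to a saddle or crosses the boundary of $B$ at a nonsingular point. In $B$ it is the graph of a continuous function $\vartheta(s)$, and different graphs do not meet. We label the graph by its phase $\psi$ at $h=0$.

Let $\sigma$ be the separatrix that leaves the saddle on the level $s=-h_0$ with $Z>0$, starting from $\Phi=0$ (phantom) or $\Phi=\Phi_l$ (classical). We take its phase $\vartheta_\sigma$ initially in $(0,\pi/2)$, and write $\vartheta_-$ for the limit at the saddle. For the classical field $\vartheta_-=0$. For the phantom field the unstable root of \eqref{char} is
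\begin{equation}\label{lam}
\lambda=\tfrac12\Bigl(3h_0+\sqrt{9h_0^2+4}\Bigr)>\max\{1,3h_0\},
\end{equation}
so $\vartheta_-=\operatorname{arccot}\lambda\in(0,\pi/4)$. Define
\[
\Theta=\vartheta_\sigma\big|_{h=0}>0 .
\]
By \eqref{sym}, the trajectories in $B$ that leave a saddle have labels $\psi\in\Theta+P\mathbb Z$. Those that enter a saddle have labels $\psi\in-\Theta+P\mathbb Z$. A connection thus exists exactly when $2\Theta=nP$ for an integer $n\geq1$. Its phase then runs from $\vartheta_-$ to $nP-\vartheta_-$, so it has $n-1$ marks.

Now suppose that $\psi\pm\Theta\notin P\mathbb Z$, and put
\[
j=\lfloor(\psi-\Theta)/P\rfloor,\qquad k=\lfloor(\psi+\Theta)/P\rfloor .
\]
The graph lies between $\vartheta_\sigma+jP$ and $\vartheta_\sigma+(j+1)P$. It therefore enters $B$ at a nonsingular point whose phase lies in $[\vartheta_-+jP,\ \vartheta_-+(j+1)P]$. For the classical field the ends of this interval correspond to saddles and are excluded. For the phantom field $E=0$ at the entry point, so $|Z|<|\Phi|$ and the phase lies in $(\pi/4,3\pi/4)+\pi\mathbb Z$.

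In both cases the entry phase lies in $(jP,(j+1)P)$. The same argument for the reversed trajectory, whose label is $-\psi$, puts the exit phase in $(kP,(k+1)P)$. By \eqref{up}, the number of marks is
\begin{equation}\label{N}
N(\psi)=\Bigl\lfloor\frac{\psi+\Theta}{P}\Bigr\rfloor-\Bigl\lfloor\frac{\psi-\Theta}{P}\Bigr\rfloor .
\end{equation}
This counts the multiples of $P$ in an interval of length $2\Theta$, and we obtain the following.

\begin{statement}\label{st:count}
Two cases are possible.

1) $nP<2\Theta<(n+1)P$, $n\ge0$. There are no connections in $B$. Every trajectory in $B$ other than a separatrix has $n$ or $n+1$ marks. Each value occurs on a nonempty open set of trajectories.

2) $2\Theta=nP$, $n\ge1$. All separatrices in $B$ are connections with $n-1$ marks. Every other trajectory in $B$ has exactly $n$ marks.
\end{statement}

\subsection{Dependence of the Separatrix on the Parameters}

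Take as parameter $p=\gamma$ at fixed $\Lambda$ for the phantom field, and $p=-\delta$ at fixed $W$ for the classical field. Write \eqref{Sigma} as $Z^2=F(\Phi,s,p)$, where $F=\epsilon_1(3s^2-U)$. Then
\[
Z'=\tfrac12(F_\Phi+ZF_s),\qquad F_s=-6h,\qquad
F_p=\begin{cases}-\Phi^4/2&\text{(phantom)},\\ -1&\text{(classical)}.\end{cases}
\]

We use the standard form of the unstable manifold theorem for an analytic family of plane saddles (see, e.g., \cite{CFL}). It states that the separatrix can be written as $(\Phi,Z,s)=K(\xi,p)$ with $\xi=e^{\lambda\tau}$. Here $\lambda>0$ is the unstable root, $K(0,p)$ is the saddle, and $K$ is analytic in $\xi$ near $0$ and in all parameters. Since $s$ increases strictly along $\sigma$, the time at which $s=0$ depends continuously on the parameters, and so does $\Theta$.

Along $\sigma$ put
\[
w=\partial_ps-Z\,\partial_p\Phi ,
\]
with the derivatives taken at fixed $\tau$. From $s'=Z^2$ and $\Phi'=Z$ we get $w'=Z\,\partial_pZ-Z'\partial_p\Phi$. Differentiating the constraint gives
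\[
2Z\,\partial_pZ=F_\Phi\,\partial_p\Phi+F_s\,\partial_ps+F_p .
\]
Hence $w'=\frac12F_sw+\frac12F_p$, that is,
\begin{equation}\label{key}
(a^3w)'=\tfrac12a^3F_p .
\end{equation}
The homogeneous form of \eqref{key} is the law $\delta H\propto a^{-3}$ of Salopek and Bond \cite{SB}. We use \eqref{key} as a Melnikov integral \cite{Melnikov} of definite sign. The same mechanism underlies rotated vector fields \cite{Duff} and Giroux's crossing lemma in contact geometry \cite{Giroux}.

Let us check that $a^3w\to0$ as $\tau\to-\infty$. The terms of $w$ that contain $\partial_p\xi$ are proportional to $s'-Z\Phi'=0$, so $w$ may be computed at fixed $\xi$. For the classical field $w$ is then bounded, and $a\to0$ because $h\to h_0>0$. For the phantom field the saddle does not depend on $\gamma$, so $w=O(e^{\lambda\tau})$. Also $a^3=O(e^{-3h_0\tau})$, and $\lambda>3h_0$ by \eqref{lam}. In both cases we conclude that
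\begin{equation}\label{wneg}
w(\tau)=\frac1{2a^3(\tau)}\int_{-\infty}^{\tau}a^3F_p\,d\tilde\tau<0 .
\end{equation}

Suppose that $\Theta(p_0)=nP/2$. By \eqref{up}, for $p$ near $p_0$ the separatrix reaches the phase $nP/2$ at a time that is analytic in the parameters. Let $s_n(p)$ and $\Phi_n(p)$ be the values of $s$ and $\Phi$ at this time. The chain rule gives
\[
\frac{ds_n}{dp}-Z\frac{d\Phi_n}{dp}=w .
\]
At a multiple of $\pi/2$, either $Z=0$ or $\Phi_n$ is a constant ($0$ or $\Phi_c$). Thus $ds_n/dp=w<0$.

For $p$ slightly above $p_0$ we have $s_n<0$. The phase $nP/2$ is then passed before $h=0$, so $\Theta>nP/2$. Likewise $\Theta<nP/2$ for $p$ slightly below $p_0$. A continuous function that crosses a level upwards whenever it meets it can meet that level only once. Finally, the implicit function theorem applies to the equation $s_n=0$. We have proved:

\begin{statement}\label{st:uniq}
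For each $n\ge1$ the equation $2\Theta(p)=nP$ has at most one root $p_n$. If the root exists, $2\Theta-nP$ has the sign of $p-p_n$. The root is analytic in any further parameters on which the model depends analytically.
\end{statement}

\subsection{Model with Cosmological Constant ($\Lambda>0$) and a Phantom Scalar Field ($\epsilon_1=\epsilon_2=-1$) with Self-Action ($\alpha<0$)}

The multiples of $\pi/2$ cut $\sigma$ into \emph{quarter-swings}, the first of which starts at the saddle. On each of them $|\Phi|$ moves monotonically between $0$ and a turning value, and $dh=|Z|\,|d\Phi|$. By \eqref{E}, a turning value exceeds both $\sqrt{2/\gamma}$ and $R\equiv(2E/\gamma)^{1/4}$.

We shall need two beta integrals. With $\varpi=\frac12\mathrm B(\frac14,\frac12)$,
\begin{equation}\label{beta}
\int_0^1\sqrt{1-u^4}\,du=\frac\varpi3,\qquad \int_{-h_0}^0\frac{dh}{E^{3/4}}=\frac{\varpi}{\sqrt3\,\Lambda^{1/4}} .
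\end{equation}
Writing $(\cdot)_+$ for the positive part, we also put, for $z\ge0$,
\[
J(z)=\int_0^\infty\sqrt{(z+x^2-x^4/2)_+}\,dx .
\]
Then $J(0)=2/3$. The integrand is at most $\sqrt{(1+2z)/2}$ and vanishes for $x>\sqrt2\,(1+2z)^{1/4}$. Hence $J(z)\le(1+2z)^{3/4}$.

Suppose first that $\Theta\ge n\pi/2$, so that $\sigma$ completes $n$ quarter-swings while $h\le0$. We derive three lower bounds for $\gamma$.

a) We have $Z^2>\Phi^2-\gamma\Phi^4/2$. Hence $h_0>nJ(0)/\gamma$, that is, $\gamma>2n/\sqrt{3\Lambda}$.

b) For $|\Phi|\le\sqrt{2/\gamma}$ we have $Z^2\ge E$. Hence
\[
n\sqrt{2/\gamma}<\int_{-h_0}^0\frac{dh}{\sqrt E}=\frac{\pi}{2\sqrt3},
\]
that is, $\gamma>24n^2/\pi^2$.

c) On at least $n/2$ of the quarter-swings $|\Phi|$ increases. On each of these, $u=|\Phi|/R$ goes from $0$ to a value above $1$. This includes the first one, since $E\sim(\lambda^2-1)\Phi^2$ near the saddle. As $R$ increases for $h<0$, we have $u'\le|Z|/R$. While $u\le1$ we also have $Z^2\ge E(1-u^4)$, and so
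\[
h'=Z^2\ge R\sqrt E\,\sqrt{1-u^4}\;u' .
\]
Each such quarter-swing thus contributes more than $\varpi/3$ to $\int_{-h_0}^0dh/(R\sqrt E)$. By \eqref{beta} this integral equals $(\gamma/2\Lambda)^{1/4}\varpi/\sqrt3$. Hence $\gamma>\Lambda n^4/72$.

Suppose next that $\Theta\le n\pi/2$. Since $E\le\Lambda$,
\begin{equation}\label{upper}
\gamma h_0\le nJ(\gamma\Lambda)\le n(1+2\gamma\Lambda)^{3/4}.
\end{equation}
This gives $\gamma<3n/\sqrt\Lambda$ if $\gamma\Lambda\le1/2$, and $\gamma<576\Lambda n^4$ if $\gamma\Lambda>1/2$.

It follows that $\Theta<n\pi/2$ for small $\gamma$ and $\Theta>n\pi/2$ for large $\gamma$. By continuity and Statement \ref{st:uniq}, there is exactly one root $\gamma_n(\Lambda)$. It is analytic in $\Lambda$, increases with $n$, and satisfies
\begin{equation}\label{bounds}
\max\Bigl\{\frac{2n}{\sqrt{3\Lambda}},\ \frac{24n^2}{\pi^2},\ \frac{\Lambda n^4}{72}\Bigr\}<\gamma_n(\Lambda)<\max\Bigl\{\frac{3n}{\sqrt\Lambda},\ 576\,\Lambda n^4\Bigr\}.
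\end{equation}

It remains to follow the trajectories outside $B$. The surface $3h^2+Z^2=U(\Phi)$ is a smooth sphere. Besides the two saddles it carries the four singular points
\[
\Phi=\pm\gamma^{-1/2},\qquad h=\pm h_\infty,\qquad 3h_\infty^2=\Lambda+\frac1{2\gamma}.
\]
By \eqref{char} these are hyperbolic sinks for $h>0$ and hyperbolic sources for $h<0$. Every nonconstant trajectory joins two singular points, with $h$ increasing. The only ones that miss $h=0$ are the two separatrices entering the lower saddle and the two leaving the upper saddle.

By \eqref{E}, $\Phi\neq0$ when $|h|>h_0$. A trajectory that exits $B$ therefore ends at the sink whose $\Phi$ has the sign found at the exit point. The same holds for entry points and sources. So \eqref{N} counts all zeros of $\Phi$, and for $\psi\pm\Theta\notin\pi\mathbb Z$
\begin{equation}\label{fate}
\Phi(\pm\infty)=\gamma^{-1/2}\operatorname{sgn}\sin(\psi\pm\Theta).
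\end{equation}

Finally, consider a flow on a sphere whose limit sets are all hyperbolic singular points. By Peixoto's theorem \cite{Peixoto}, it is structurally stable if and only if it has no saddle connections. Together with Statement \ref{st:count}, this gives the full bifurcation diagram.

\begin{statement}\label{st:ph}
Let $\epsilon_1=\epsilon_2=-1$, $\Lambda>0$ and $\alpha=-\gamma<0$. Apart from six singular points and four separatrices, every solution bounces exactly once from contraction to expansion. There are analytic functions $0\equiv\gamma_0<\gamma_1(\Lambda)<\gamma_2(\Lambda)<\dots$, satisfying \eqref{bounds} for $n\ge1$, such that one of the following two cases holds.

1) $\gamma_n<\gamma<\gamma_{n+1}$. There are no connections, and the system is structurally stable. Four of the bouncing trajectories are separatrices. All the others go from a source to a sink, and $\Phi$ changes sign on them $n$ or $n+1$ times. Each source is joined to each sink by an open set of trajectories.

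2) $\gamma=\gamma_n$, $n\ge1$. The system is structurally unstable. There are exactly two connections, which differ by the sign of $\Phi$ and have $n-1$ zeros. On every other bouncing trajectory $\Phi$ changes sign exactly $n$ times, and $\Phi(+\infty)=(-1)^n\Phi(-\infty)$.
\end{statement}

For $\Lambda\le0$, equation \eqref{Sigma} shows that $\Phi$ never vanishes on a nonconstant solution, so the field cannot change its vacuum.

\subsection{Asymptotic Behavior of the Bifurcation Curves of the Phantom Model}\label{sec:as}

Let first $\Lambda\to0$ with $n$ fixed. Then $\gamma_n\Lambda\to0$ by \eqref{bounds}. Estimate a) and \eqref{upper} give $nJ(0)<\gamma_nh_0\le nJ(\gamma_n\Lambda)$, so $\gamma_nh_0\to2n/3$.

Now let $n\to\infty$ with $\Lambda$ fixed. We average over the oscillations (for averaging in scalar field cosmology see \cite{Rendall,AU,LKM}). Two elementary facts will control the errors.

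(A) Let $f$ be a fixed continuous periodic function with zero mean, and let $\mu(\theta)$ be monotone with $\mu=O(\eta)$. Then $\int\mu f\,d\theta=O(\eta)$, uniformly in the interval of integration. This follows by integration by parts.

(B) Suppose that for every small $\eta$ a quantity eventually differs by at most $C\eta$ from a quantity with a finite limit, with $C$ independent of $\eta$. Then it has a finite limit itself. This is Cauchy's criterion.

Put $x=\sqrt\gamma\,\Phi$ and $\mathcal E=\gamma E=x'^2-x^2+x^4/2$. For $h<0$,
\[
x''=\sqrt{3(\Lambda-\mathcal E/\gamma)}\;x'+x-x^3,\qquad \mathcal E'=-6hx'^2,\qquad \gamma h'=x'^2 .
\]
Define the amplitude $A>\sqrt2$ by $\mathcal E=A^4/2-A^2$, and a new phase $\theta$ by
\[
x=A\sin\theta,\quad x'=Aq\cos\theta,\qquad q=\sqrt{A^2b^2-1},\quad b=\sqrt{\tfrac12(1+\sin^2\theta)} .
\]
The phases $\theta$ and $\vartheta$ lie in the same quadrant, so they coincide at multiples of $\pi/2$. Differentiation gives
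\[
\frac{A'}{A}=-\frac{3hq^2\cos^2\theta}{A^2-1},\qquad \theta'=q+\frac{3hq^2\sin\theta\cos\theta}{A^2-1}.
\]

Fix a small $\eta>0$. The equation for $x$ is regular at $1/\gamma=0$, where $\mathcal E'=6h_0x'^2$. The separatrix of this limiting equation is unbounded, for otherwise it would tend to a singular point, and these have $\mathcal E\le0$. It therefore crosses the level $\mathcal E=\eta^{-4}$. By continuous dependence, the phase $\theta_\eta$ of $\sigma$ on this level has a finite limit as $\gamma\to\infty$.

For $\mathcal E\ge\eta^{-4}$ we have $\theta'>0$, $q=A(b+O(A^{-2}))$ and $(2\mathcal E)^{3/4}=A^3(1+O(A^{-2}))$. Using $\gamma h'=A^2q^2\cos^2\theta$, we find
\begin{equation}\label{av1}
\frac{\gamma\,dh}{(2\mathcal E)^{3/4}}=b\cos^2\theta\,\Bigl[1-\frac{3h}{A}\,b\sin\theta\cos\theta+O(\mathcal E^{-1/2})\Bigr]d\theta ,
\end{equation}
with constants that depend only on $\Lambda$.

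Take $\gamma=\gamma_n$ and integrate \eqref{av1} from $\theta_\eta$ to $n\pi/2$, where $h=0$. The second term contributes $O(\eta)$ by (A), since $|h|/A$ decreases and is less than $h_0\eta$. By \eqref{av1} itself, the third term contributes at most $C\int\gamma\,\mathcal E^{-5/4}dh$. This is also $O(\eta)$, because the variable $\zeta=\gamma(h+h_0)$ satisfies $3h_0\zeta\le\mathcal E\le6h_0\zeta$.

Now extend the two remaining integrals down to $h=-h_0$ and $\theta=0$. The added parts are
\[
\int_0^{\eta^{-4}}\frac{d\mathcal E}{6|h|\,(2\mathcal E)^{3/4}}\qquad\text{and}\qquad\int_0^{\theta_\eta}b\cos^2\theta\,d\theta .
\]
Both have finite limits as $n\to\infty$; in the first one $|h|\to h_0$ uniformly. By \eqref{beta}, the extended integrals are
\[
\int_{-h_0}^0\frac{\gamma_n\,dh}{(2\mathcal E)^{3/4}}=\frac{\varpi}{3\sqrt2}\Bigl(\frac{9\gamma_n}{2\Lambda}\Bigr)^{1/4},\qquad
\int_0^{n\pi/2}b\cos^2\theta\,d\theta=\frac{\varpi}{3\sqrt2}\,n .
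\]
By (B), their difference has a finite limit. We have proved:

\begin{statement}\label{st:as}
For every $\Lambda>0$ there is a finite number $\nu(\Lambda)$ such that
\begin{equation}\label{as1}
\gamma_n(\Lambda)=\frac29\,\Lambda\,\bigl(n+\nu(\Lambda)+o(1)\bigr)^4,\qquad n\to\infty .
\end{equation}
For every $n\ge1$ we have $\gamma_n(\Lambda)\sim2n/\sqrt{3\Lambda}$ as $\Lambda\to0$.
\end{statement}

\subsection{Model with a Classical Scalar Field ($\epsilon_1=1$) in a General Potential Well}

If $\Theta\ge\pi/2$, then $\sigma$ passes from $\Phi_l$ to $\Phi_c$ while $h\ge0$. Since $|dh|=|Z|\,|d\Phi|$, equation \eqref{Ecl} gives
\[
\sqrt{(D-\delta)/3}=h_0\ge\int_{\Phi_l}^{\Phi_c}\sqrt{(\delta-W)_+}\,d\Phi .
\]
This fails for $\delta$ close to $D$. For such $\delta$ we therefore have $\Theta<\pi/2$.

To study the limit $\delta\to0$, put $y=\operatorname{sgn}(\Phi-\Phi_c)\sqrt W$. This function is analytic in the well, and $y_\Phi=\omega+cy+O(y^2)$ for some constant $c$. Define a phase $\theta$ by
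\[
y=-r\cos\theta,\qquad Z=r\sin\theta,\qquad r^2=3h^2+\delta .
\]
Again $\theta$ lies in the same quadrant as $\vartheta$. The system \eqref{sys} becomes
\[
h'=-r^2\sin^2\theta,\qquad \theta'=y_\Phi-3h\sin\theta\cos\theta .
\]

Fix a small $\eta>0$. At $\delta=0$ the only point of $\Sigma$ over the well with $h=0$ is the singular point $(\Phi_c,0,0)$. The separatrix then tends to this point, and so it crosses the level $h=\eta$. By continuous dependence, the phase $\theta_\eta$ of $\sigma$ on this level has a finite limit as $\delta\to0$.

For $\delta<\eta^2$ and $0\le h\le\eta$ we have $h\le r\le2\eta$ and $\theta'>0$. Hence
\begin{equation}\label{av2}
-\frac{\omega\,dh}{3h^2+\delta}=\sin^2\theta\,\Bigl[1+\frac{c}{\omega}\,r\cos\theta+\frac{3}{\omega}\,h\sin\theta\cos\theta+O(r^2)\Bigr]d\theta .
\end{equation}
Integrate from $h=\eta$ to $h=0$, and let $\hat\theta$ be the final value of $\theta$. The second and third terms contribute $O(\eta)$ by (A), since $r$ and $h$ are monotone. The last term contributes at most $C\int r^2\sin^2\theta\,d\tau=C\eta$. The left side gives
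\[
\frac{\omega}{\sqrt{3\delta}}\arctan\Bigl(\eta\sqrt{3/\delta}\Bigr)=\frac{\pi\omega}{2\sqrt{3\delta}}-\frac{\omega}{3\eta}+o(1).
\]
By (B), the quantity
\[
\frac{\pi\omega}{\sqrt{3\delta}}-\hat\theta+\frac12\sin2\hat\theta
\]
has a finite limit as $\delta\to0$.

Since $|\Theta-\hat\theta|<\pi/2$, it follows that $\Theta\to\infty$. Every value $\Theta=nP/2$, $n\ge1$, is therefore attained. At such a value $\hat\theta=\Theta$ and $\sin2\hat\theta=0$. Statements \ref{st:count} and \ref{st:uniq} now give the following.

\begin{statement}\label{st:well}
For every well of type I ($P=\pi$) or type II ($P=2\pi$) there are a sequence $D=\delta_0>\delta_1>\delta_2>\dots$ and a finite number $\nu$ with
\begin{equation}\label{as2}
\delta_n=\frac{4\pi^2\omega^2}{3P^2\,\bigl(n+\nu+o(1)\bigr)^2},\qquad n\to\infty .
\end{equation}
Connections exist in the well if and only if $\delta=\delta_n$ for some $n\ge1$. For the solutions whose field lies in the well at the moment of maximal expansion, two cases are possible.

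1) $\delta_{n+1}<\delta<\delta_n$. Every such solution other than a separatrix has $n$ or $n+1$ reflections from the barriers of the well. Both values occur on open sets.

2) $\delta=\delta_n$, $n\ge1$. There are two connections in type I and one in type II, each with $n-1$ reflections. Every other such solution has exactly $n$ reflections.
\end{statement}

\subsection{Models with a Classical Scalar Field ($\epsilon_1=1$, $\epsilon_2=\pm1$) with Quartic Self-Action}\label{sec:quartic}

By \eqref{Ecl}, $W<D$ along any connection. We use this to check that no connection lies outside a well.

1) Let $\epsilon_2=1$, $\alpha>0$. Then $W=\Phi^2-\alpha\Phi^4/2$ has the type I well $|\Phi|<\alpha^{-1/2}$, with $\omega=1$, $D=1/(2\alpha)$ and $\delta=-\Lambda$. In the rest of the set $W<D$, the field equation allows no maximum of $|\Phi|$. So all connections lie in the well.

In this model $Z^2\ge3(h^2-h_0^2)$. Outside $B$ the field is therefore monotone, and $|Z|$ is eventually bounded away from zero. If $\Phi$ stayed bounded, the remaining time would be finite. Then $h$ would stay bounded too, since $|dh/d\Phi|\le\sqrt3|h|+C$, and the solution could be continued. Thus a trajectory in $B$ other than a separatrix has $|\Phi|\to\infty$ at both ends. It returns to the side it came from if $N$ is odd, and passes to the other side if $N$ is even.

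2) Let $\epsilon_2=-1$, $\alpha<0$. Then $W=\frac{|\alpha|}2(\Phi^2-1/|\alpha|)^2$, with $\omega=\sqrt2$, $D=1/(2|\alpha|)$ and $\delta=D-\Lambda$. The set $W<D$ consists of the type II well $0<\Phi<\sqrt{2/|\alpha|}$ and its mirror image.

Combining this with Section \ref{sec:form} and Statements \ref{st:uniq} and \ref{st:well}, we obtain:

\begin{statement}\label{st:cl}
The classical models have no connections if $\epsilon_2\alpha\le0$. If $\epsilon_2\alpha>0$, connections exist exactly on a series of analytic curves $\Lambda_1(\alpha)<\Lambda_2(\alpha)<\dots$. As $n\to\infty$,
\begin{align}
\Lambda_n&=-\frac{4}{3\,(n+\nu_+(\alpha)+o(1))^2}&&(\epsilon_2=1),\label{L1}\\
\Lambda_n&=\frac1{2|\alpha|}-\frac{2}{3\,(n+\nu_-(\alpha)+o(1))^2}&&(\epsilon_2=-1),\label{L2}
\end{align}
with finite $\nu_\pm(\alpha)$. On these curves and between them, the numbers of reflections are those of Statement \ref{st:well}.
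\end{statement}

\section{Discussion of the Results}

The local analysis of \cite{IA} finds one saddle and two attractors for the expanding phantom model throughout the quadrant $\Lambda>0$, $\alpha<0$. Statement \ref{st:ph} divides this quadrant into infinitely many zones and shows that there are no other bifurcations. Inside a zone, the final vacuum depends on the phase at the bounce according to \eqref{fate}. On the boundary of a zone it depends only on the initial vacuum: the field returns to that vacuum for even $n$ and goes to the opposite one for odd $n$.

The phantom examples with self-action computed in \cite{IA} could not reveal this structure. They have either $\Lambda=0$, or $\gamma=1<24/\pi^2$, or $\gamma=100$ with $\Lambda=10^{-5}$. In the last case $\gamma_1>365$ by \eqref{bounds}. All the examples with $\Lambda>0$ thus lie in the lowest zone.

The higher zones are nevertheless reached at the same self-action. At $\Lambda=1/144$, inequality \eqref{bounds} gives $\gamma_2<72$, while at $\Lambda\ge7200$ it gives $\gamma_1>100$. As $\Lambda$ grows, the model with $\alpha=-100$ therefore crosses each of the first two curves at least twice and then returns to the lowest zone.

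Classical and phantom fields depend on $\Lambda$ in different ways. For the phantom field, \eqref{bounds} shows that $\gamma_n\to\infty$ both as $\Lambda\to0$ and as $\Lambda\to\infty$. Taking $\Lambda=1/(36n^2)$ in the upper bound, we also find
\[
\frac{24}{\pi^2}\,n^2<\min_{\Lambda>0}\gamma_n(\Lambda)<18\,n^2 .
\]
Since the curves are analytic, a given $\alpha$ admits only finitely many critical values of $\Lambda$, and none if $|\alpha|\le24/\pi^2$. The largest number of sign changes, taken over all $\Lambda$ and all solutions, grows like $\sqrt{|\alpha|}$.

For the classical field, every $\alpha$ with $\epsilon_2\alpha>0$ gives infinitely many critical values of $\Lambda$. They accumulate at zero vacuum energy. By \eqref{as2}, their leading behavior depends only on the mass of small oscillations and on the type of the well.

We have proved that the constants $\nu$ in \eqref{as1} and \eqref{as2} exist, but we have not computed them. Structural stability is asserted only for the phantom model, whose surface $\Sigma$ is compact. All statements concern the homogeneous space-flat model without other matter.

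\end{document}
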